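\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Lc}[1]{\mathscr{L}_c(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Ideal Structure of Steinberg Algebras\\ without Disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demeneghi proved that each ideal of the crossed product by an ample inverse
semigroup action is an intersection of ideals induced from isotropy group
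algebras. We give a short, self-contained proof, which also yields his explicit
formula for the intersection. It uses neither sheaves nor the disintegration
of representations, and it works over any commutative ring with identity. The
theorem for Steinberg algebras of ample groupoids, Hausdorff or not, follows
as an application.
\end{abstract}

\section{Introduction}

Effros and Hahn \cite{EH} asked whether the primitive ideals of a
transformation group C*-algebra are induced from isotropy groups. Under
amenability and separability hypotheses, positive answers were given by
Sauvageot \cite{Sau} and by Gootman and Rosenberg \cite{GR}, and, for
groupoids, by Renault \cite{Ren} and by Ionescu and Williams \cite{IW}.

An algebraic counterpart is due to Dokuchaev and Exel \cite{DE}, who treated
partial actions of discrete groups on totally disconnected spaces. Demeneghi
\cite{Dem} extended it to the crossed product $A=\Lc{X}\rtimes S$ by an ample
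action of an inverse semigroup, and so to the Steinberg algebras of
\cite{St10,CFST}. His main result, in its explicit form
\cite[Theorem 4.2.6 and Proposition 4.2.7]{Dem}, says that over a field every
ideal $J$ of $A$ satisfies
\[
J=\bigcap_{x\in R}\Ind_x(\Gamma_x(J)).
\]
Here $R$ is a set of orbit representatives and $\Gamma_x$ is restriction to
the isotropy group at $x$. His proof chooses a representation with kernel $J$,
disintegrates it, discretizes it, and recognizes the summands as induced
representations.

The simplest earlier proof that we know is Steinberg's
\cite[Theorem 5]{St21}, for groupoid algebras over commutative rings. It is
much shorter, but it rests on his Disintegration Theorem \cite{St14}, the
equivalence between unitary modules over the algebra and sheaves over the
groupoid. To reach crossed products from it, one must also identify them with
groupoid algebras. The extensions by de Castro, Gon\c{c}alves and Steinberg
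\cite{CGS} and by Dokuchaev, Exel and Pinedo \cite{DEP} use disintegration as
well.\footnote{Our account of \cite{DEP} is from memory. No proof below
depends on it.}

Our aim is to show that this step can be dropped. The proofs in
\cite{Dem,St21} localize a left module with annihilator $J$. They must then
construct an action on its stalks and compare that action with the original
one. We localize only $A$ itself, and we do so \emph{on the right}. The stalk
at $x$ is then the bimodule $M_x$ which already occurs in the definition of an
induced ideal, so nothing has to be constructed. Writing $\eps_x$ for the
canonical generator of $M_x$, the theorem is the combination of two facts:
\begin{enumerate}[(1)]
\item if $b\eps_x\in J\eps_x$ for every $x\in X$, then $b\in J$;
\item $\Ind_x(\Gamma_x(J))=\{b\in A: bM_x\subseteq JM_x\}$.
\end{enumerate}
Each is proved directly from the definitions.

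The ingredients have precedents. The bimodule $M_x$ comes from \cite{St10},
and the bilinear form, the maps $\Gamma_x$ and admissible ideals from
\cite{DE,Dem}. Fact (1) is a local-global principle of the kind familiar from
Pierce's work \cite{Pie}, and its covering argument also appears in
\cite[Proposition 4.1.10]{Dem}. The view of $M_x$ as a quotient of the algebra
underlies the induction theory of \cite{DEP}. For (2) we isolate one point of
an orbit and translate it to $x$, which is Steinberg's device for showing that
induction preserves simplicity \cite[Proposition 7.19]{St10}. Our contribution
is the observation that these elementary steps already prove the theorem. The
theorem itself, including its version over rings, is not new.

The paper has four parts. The first two set up the crossed product and its
induced ideals. The third, Section \ref{main}, contains the whole proof and
ends with the main result, Theorem (\ref{MainResult}). The last part transfers
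it to Steinberg algebras. No lemma of \cite{Dem} or \cite{St21} is assumed.

\section{Crossed products by inverse semigroups}

In this section we recall the crossed product and the groupoid of germs, and
we choose convenient generators for the former.

\textbf{In all that follows, $K$ is a commutative ring with identity.}
Ideals and submodules are understood to be $K$-submodules, and ideals are
two-sided unless we say otherwise.

\subsection{The crossed product and its generators}

Let $S$ be an inverse semigroup with set of idempotents $E(S)$. As usual,
$s\le t$ means that $s=te$ for some $e\in E(S)$. Let $X$ be a locally compact,
Hausdorff, totally disconnected space, so that its compact open sets are
closed and form a basis.

\begin{definition}
An \emph{ample system} $(\theta,S,X)$ is given by a homomorphism
$s\mapsto\theta_s$ from $S$ to the inverse semigroup of homeomorphisms between
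clopen subsets of $X$, such that the domains of the $\theta_s$ cover $X$.
\end{definition}

For $e\in E(S)$, the map $\theta_e$ is the identity on its domain, which is
denoted by $X_e$. Thus $\theta_s$ maps $X_{s^*s}$ onto $X_{ss^*}$, and it is a
restriction of $\theta_t$ when $s\le t$.

For an open set $Y\subseteq X$, let $\Lc{Y}$ be the algebra of locally
constant functions $X\to K$ with compact support contained in $Y$. For
$f\in\Lc{X_{s^*s}}$, put $\alpha_s(f)=f\circ\theta_{s^*}$, extended by zero.

\begin{definition}
The \emph{crossed product} $\Lc{X}\rtimes S$ is the $K$-module generated by
symbols $f\Delta_s$, for $s\in S$ and $f\in\Lc{X_{ss^*}}$, subject to
linearity in $f$ and to the relations $f\Delta_s=f\Delta_t$ for $s\le t$. Its
multiplication is
\[
(f\Delta_s)(g\Delta_t)=\alpha_s\big(\alpha_{s^*}(f)g\big)\Delta_{st}.
\]
\end{definition}

\textbf{Until the end of Section \ref{main}, the system $(\theta,S,X)$ is
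fixed and $A=\Lc{X}\rtimes S$.}

For $s\in S$ and a compact open set $U\subseteq X_{s^*s}$, put
\[
s_U:=1_{\theta_s(U)}\Delta_s,
\]
to be read as ``$s$ restricted to $U$''. These elements span $A$, because
$\Lc{Y}$ is spanned by characteristic functions of compact open sets.

\begin{lemma}\label{rules}
Let $s,t\in S$ and $e\in E(S)$. Whenever the terms are defined,
\begin{enumerate}[(i)]
\item $s_{U\cup V}=s_U+s_V$ if $U\cap V=\emptyset$;
\item $s_U=(se)_U$ if $U\subseteq X_e$;
\item $s_U\,t_V=(st)_W$, where $W=V\cap\theta_t^{-1}(U)$;
\item $s_U\,e_V=s_{U\cap V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is linearity in $f$, and (ii) holds because $se\le s$. Both sides of
(iii) equal $1_{\theta_s(U\cap\theta_t(V))}\Delta_{st}$. Item (iv) follows
from (iii) and (ii).
\end{proof}

\subsection{Germs}

For $x\in X_{s^*s}$, the \emph{germ} $[s,x]$ is the class of the pair $(s,x)$,
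where $(s,x)$ and $(t,x)$ are identified if $se=te$ for some $e\in E(S)$ with
$x\in X_e$. The germs form a groupoid with unit space $X$
\cite[Section 4]{Ex}. Its source, range, product and inverse are
\begin{gather*}
d([s,x])=x,\qquad r([s,x])=\theta_s(x),\\
[s,\theta_t(x)]\,[t,x]=[st,x],\qquad [s,x]^{-1}=[s^*,\theta_s(x)].
\end{gather*}
We shall not need its topology. Let $L_x$ be the set of germs with source $x$.
The \emph{orbit} of $x$ is $r(L_x)$, and its \emph{isotropy group} is
$G_x=\{\gamma\in L_x: r(\gamma)=x\}$.

\section{Induction from isotropy groups}

In this section we define the objects that appear in the main theorem. They
are those of \cite[Section 3]{Dem}.

\subsection{The bimodule $M_x$}

Let $M_x$ be the free $K$-module with basis $\{\delta_\gamma:\gamma\in L_x\}$.
It is a right module over the group algebra $KG_x$ by
$\delta_\gamma\delta_g=\delta_{\gamma g}$. Since $G_x\subseteq L_x$, \emph{we
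regard $KG_x$ as a subset of $M_x$}, and we denote its identity element by
$\eps_x$.

For $\gamma\in L_x$ and $y=r(\gamma)$, set
$(f\Delta_s)\delta_\gamma=f(\theta_s(y))\,\delta_{[s,y]\gamma}$ if
$y\in X_{s^*s}$, and $(f\Delta_s)\delta_\gamma=0$ otherwise. On our generators
this reads
\begin{equation}\label{action}
s_U\,\delta_\gamma=
\begin{cases}
\delta_{[s,r(\gamma)]\gamma}, & \text{if } r(\gamma)\in U,\\
0, & \text{otherwise.}
\end{cases}
\end{equation}

\begin{proposition}\label{bimodule}
These formulas make $M_x$ an $A$-$KG_x$-bimodule, and $M_x=A\eps_x$. If $x$
and $y$ lie in the same orbit, then $M_x\cong M_y$ as left $A$-modules.
\end{proposition}

\begin{proof}
The formula for $f\Delta_s$ is linear in $f$. The operator (\ref{action}) is
unchanged when $s$ is replaced by some $t\ge s$, since $s$ and $t$ have the
same germs on $U$. So the relations of $A$ are respected. Applying $t_V$ and
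then $s_U$ to $\delta_\gamma$ gives $\delta_{[st,r(\gamma)]\gamma}$ if
$r(\gamma)\in V\cap\theta_t^{-1}(U)$, and zero otherwise. This agrees with
(\ref{rules}.iii), so $M_x$ is a left $A$-module.

If $\eta\in L_x$ has range $y$, then $\gamma\mapsto\gamma\eta$ is a
range-preserving bijection $L_y\to L_x$, and by (\ref{action}) it gives an
isomorphism of $A$-modules $M_y\to M_x$. The case $y=x$ shows that the left
and right actions commute. Finally, $\delta_{[s,x]}=s_U\eps_x$ whenever
$x\in U$.
\end{proof}

\subsection{Induced ideals}

Define a $K$-bilinear map $M_x\times M_x\to KG_x$ by
\[
\ip{\delta_\gamma}{\delta_\eta}=
\begin{cases}
\delta_{\gamma^{-1}\eta}, & \text{if } r(\gamma)=r(\eta),\\
0, & \text{otherwise.}
\end{cases}
\]
In particular, $\ip{\eps_x}{\cdot\,}$ is the coordinate projection of $M_x$
onto $KG_x$. Define $\Gamma_x:A\to KG_x$ by
\[
\Gamma_x(b)=\ip{\eps_x}{b\eps_x},\qquad\text{that is,}\qquad
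\Gamma_x\Big(\sum_s f_s\Delta_s\Big)
=\sum_{s:\ \theta_s(x)=x}f_s(x)\,\delta_{[s,x]}.
\]

\begin{definition}\label{induced}
The ideal \emph{induced} by an ideal $I$ of $KG_x$ is
\[
\Ind_x(I)=\{b\in A:\ \ip{n}{bm}\in I\text{ for all }n,m\in M_x\}.
\]
One calls $I$ \emph{admissible} if $\Gamma_x(\Ind_x(I))=I$.
\end{definition}

\begin{remark}\label{descriptions}
Two other descriptions of $\Ind_x(I)$ are in use. Section \ref{main} needs
neither, but we check that they agree with the one above.

(a) If $Z$ is a left $KG_x$-module with annihilator $I$, such as $KG_x/I$,
then $\Ind_x(I)$ is the annihilator of the induced module
$M_x\otimes_{KG_x}Z$. In particular it is an ideal. To see this, choose a germ
$\gamma_y\in L_x$ with range $y$ for each $y$ in the orbit of $x$. The
$\delta_{\gamma_y}$ form a basis of $M_x$ over $KG_x$, and $b$ acts on
$M_x\otimes_{KG_x}Z=\bigoplus_yZ$ by the matrix with entries
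$\ip{\delta_{\gamma_y}}{b\delta_{\gamma_z}}$. Every
$\ip{\delta_\gamma}{b\delta_\eta}$ is such an entry multiplied on both sides
by elements of $G_x$, and the claim follows.

(b) One has $b\in\Ind_x(I)$ if and only if $\Gamma_x(ubv)\in I$ for all
$u,v\in A$. Indeed, the elements $u=(s^*)_{\theta_s(U)}$ span $A$, and for
them (\ref{action}) gives $\Gamma_x(ubv)=\ip{s_U\eps_x}{bv\eps_x}$. Now use
$A\eps_x=M_x$.
\end{remark}

\section{The Effros-Hahn type theorem}\label{main}

In this section we prove facts (1) and (2) of the introduction and put them
together.

\subsection{A local test for membership in an ideal}

We first show that an element of $A$ which vanishes at a point also vanishes
near that point.

\begin{lemma}\label{vanishing}
Let $a\in A$ and $x\in X$ satisfy $a\eps_x=0$. Then $a\,e_V=0$ for some
$e\in E(S)$ and some compact open set $V$ with $x\in V\subseteq X_e$.
\end{lemma}

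\begin{proof}
Write $a=\sum_i c_i\,(s_i)_{U_i}$, a finite sum with $c_i\in K$, and let
$P=\{i:x\in U_i\}$. Choose $e\in E(S)$ with $x\in X_e$. Every small enough
compact open neighborhood $V\subseteq X_e$ of $x$ satisfies the following
finitely many conditions:
\begin{enumerate}[(a)]
\item $V\subseteq U_i$ for $i\in P$, and $V\cap U_i=\emptyset$ for
$i\notin P$;
\item $(s_i)_V=(s_j)_V$ whenever $i,j\in P$ and $[s_i,x]=[s_j,x]$.
\end{enumerate}
For (a), this is because the $U_i$ are clopen. For (b), there is an idempotent
$h$ with $x\in X_h$ and $s_ih=s_jh$, and (\ref{rules}.ii) applies as soon as
$V\subseteq X_h$.

By (\ref{action}), (\ref{rules}.iv) and (a),
\[
a\eps_x=\sum_{i\in P}c_i\,\delta_{[s_i,x]}
\qquad\text{and}\qquad
a\,e_V=\sum_{i\in P}c_i\,(s_i)_V .
\]
Group the indices $i\in P$ according to the germ $[s_i,x]$. Since the first
sum is zero, the $c_i$ in each group add up to zero. By (b), the second sum is
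zero too.
\end{proof}

\begin{proposition}\label{local}
Let $J$ be a right ideal of $A$ and let $b\in A$. If $b\eps_x\in J\eps_x$ for
every $x\in X$, then $b\in J$.
\end{proposition}

\begin{proof}
Given $x$, choose $j\in J$ with $(b-j)\eps_x=0$. By (\ref{vanishing}), there
are $e$ and $V\ni x$ with $b\,e_V=j\,e_V\in J$. Then also
$b\,e_W=b\,e_V\,e_W\in J$ for every compact open set $W\subseteq V$.

Write $b=\sum_i c_i\,(s_i)_{U_i}$. Finitely many of the sets $V$ cover the
compact set $\bigcup_iU_i$. Removing from each of them the union of its
predecessors, we obtain a cover by disjoint compact open sets $W_k$, together
with idempotents $e_k$ such that $b\,(e_k)_{W_k}\in J$. By (\ref{rules}.i) and
(\ref{rules}.iv),
\[
b=\sum_k\sum_i c_i\,(s_i)_{U_i\cap W_k}=\sum_k b\,(e_k)_{W_k}\in J. \qedhere
\]
\end{proof}

\subsection{Submodules of $M_x$ and the main result}

Next we show that a submodule of $M_x$ is determined by its intersection with
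$KG_x$.

\begin{lemma}\label{submodule}
Let $N$ be an $A$-submodule of $M_x$ and let $m\in M_x$. Then $m\in N$ if and
only if $\ip{n}{m}\in N$ for all $n\in M_x$.
\end{lemma}

\begin{proof}
Write $m=\sum_y m_y$, where $m_y$ collects the terms of $m$ whose germs have
range $y$. The set $F=\{y:m_y\neq0\}$ is finite.

Let $\gamma=[s,x]\in L_x$ and $y=r(\gamma)$. Since $X$ is Hausdorff, $x$ has a
compact open neighborhood $U\subseteq X_{s^*s}$ such that $V=\theta_s(U)$
misses $F\setminus\{y\}$. Then
\[
(s^*)_V\,m=\ip{\delta_\gamma}{m}
\qquad\text{and}\qquad
s_U\ip{\delta_\gamma}{m}=m_y.
\]
Indeed, let $\delta_\eta$ occur in $m$. By (\ref{action}), $(s^*)_V$ kills
$\delta_\eta$ unless $r(\eta)=y$. In that case it sends $\delta_\eta$ to
$\delta_{\gamma^{-1}\eta}$, which $s_U$ sends back to $\delta_\eta$.

If $m\in N$, the first identity puts every $\ip{\delta_\gamma}{m}$ in $N$.
Conversely, if every $\ip{\delta_\gamma}{m}$ lies in $N$, the second identity
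puts every $m_y$, and hence $m$, in $N$.
\end{proof}

\begin{proposition}\label{formula}
Let $J$ be an ideal of $A$ and let $x\in X$. Then $JM_x=J\eps_x$, the set
$\Gamma_x(J)$ is an ideal of $KG_x$, and
\[
\Ind_x(\Gamma_x(J))=\{b\in A:\ bM_x\subseteq JM_x\}.
\]
\end{proposition}

\begin{proof}
The span $N=JM_x$ is a sub-bimodule of $M_x$, and it equals $J\eps_x$ because
$M_x=A\eps_x$. The projection $\ip{\eps_x}{\cdot\,}$ onto $KG_x$ maps $N$ into
itself by (\ref{submodule}), so
\[
\Gamma_x(J)=\ip{\eps_x}{N}=N\cap KG_x .
\]
This is a right ideal of $KG_x$, since $N$ is a right submodule. It is a left
ideal because, for $[s,x]\in G_x$ and $x\in U$, left multiplication by
$\delta_{[s,x]}$ on $KG_x$ is the action of $s_U$. Finally, by
(\ref{submodule}), we have $\ip{n}{bm}\in N\cap KG_x$ for all $n,m\in M_x$
exactly when $bm\in N$ for all $m\in M_x$.
\end{proof}

We can now prove Demeneghi's theorem.

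\begin{theorem}\label{MainResult}
Let $(\theta,S,X)$ be an ample system and let $K$ be a commutative ring with
identity. Every ideal $J$ of $\Lc{X}\rtimes S$ is an intersection of ideals
induced from isotropy groups. More precisely, each $\Gamma_x(J)$ is an
admissible ideal of $KG_x$ and, if $R\subseteq X$ meets every orbit, then
\[
J=\bigcap_{x\in R}\Ind_x(\Gamma_x(J)).
\]
\end{theorem}

\begin{proof}
Put $J_x=\Ind_x(\Gamma_x(J))$. By (\ref{formula}),
$J_x=\{b:bM_x\subseteq JM_x\}$ and $JM_x=J\eps_x$. Hence
\[
J\subseteq J_x\qquad\text{and}\qquad J_x\,\eps_x=J\eps_x .
\]
The equality gives $\Gamma_x(J_x)=\Gamma_x(J)$, which is admissibility. With
(\ref{local}), it also gives $\bigcap_{x\in X}J_x\subseteq J$, so
$J=\bigcap_{x\in X}J_x$. Finally, $J_x$ depends on $x$ only through the
isomorphism class of the $A$-module $M_x$. By (\ref{bimodule}) it is constant
along orbits, so it suffices to intersect over $R$.
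\end{proof}

\section{Application to Steinberg algebras}

In this section we deduce the theorem for an arbitrary Steinberg algebra by
realizing it as a crossed product. That realization is known
\cite{BG,Dem}. We prove it here because its main point, injectivity, is the
case $J=0$ of (\ref{local}).

\subsection{Steinberg algebras and their induced ideals}

\textbf{From here on, $\G$ is an ample groupoid and $X=\G^{(0)}$.} That is,
$\G$ is an \'etale groupoid whose unit space is locally compact and Hausdorff
and whose compact open bisections form a basis. We do not assume that $\G$ is
Hausdorff.

The compact open bisections form an inverse semigroup $S$, whose idempotents
are the compact open subsets of $X$. The \emph{Steinberg algebra} $A_K(\G)$ is
the span of the functions $1_s:\G\to K$, for $s\in S$, with the convolution
product, which satisfies $1_s1_t=1_{st}$ \cite{St10}.

For $x\in X$, define $L_x$, $G_x$ and $M_x$ as before, with arrows of $\G$ in
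place of germs. The algebra acts on $M_x$ by
\[
f\delta_\gamma=\sum_{d(\beta)=r(\gamma)}f(\beta)\,\delta_{\beta\gamma}.
\]
The bilinear form, $\Gamma_x$, $\Ind_x$ and admissibility are defined by the
same formulas as before. In particular,
$\Gamma_x(f)=\sum_{g\in G_x}f(g)\delta_g$.

\subsection{The passage from crossed products}

For $s\in S$ and $x\in d(s)$, let $sx$ be the unique arrow in $s$ with source
$x$. Setting $\theta_s(x)=r(sx)$ defines an ample system $(\theta,S,X)$.

As in \cite[Proposition 5.4]{Ex}, its germs are the arrows of $\G$. Indeed,
$[s,x]=[t,x]$ clearly implies $sx=tx$. Conversely, if $sx=tx$, then
$d(s\cap t)$ is an open neighborhood of $x$, and $se=te$ for every compact
open set $e$ inside it. So $[s,x]\mapsto sx$ is a bijection onto $\G$. It
preserves sources, ranges and products, and we use it as an identification.

\begin{proposition}\label{iso}
There is an isomorphism $\Phi:\Lc{X}\rtimes S\to A_K(\G)$ such that
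$\Phi(b)m=bm$ for all $b\in\Lc{X}\rtimes S$, $x\in X$ and $m\in M_x$.
\end{proposition}

\begin{proof}
Let $\Phi(b)$ be the function on $\G$ whose value at $\gamma$ is the
coefficient of $\delta_\gamma$ in $b\eps_{d(\gamma)}$. Then $\Phi$ is linear,
and $\Phi(s_U)=1_{sU}$ by (\ref{action}). Thus its image is $A_K(\G)$, and
$\Phi(b)m=bm$ holds on generators, hence in general. It is multiplicative by
(\ref{rules}.iii), since $(sU)(tV)=(st)W$ for $W=V\cap\theta_t^{-1}(U)$. If
$\Phi(b)=0$, then $b\eps_x=0$ for all $x$, and (\ref{local}) with $J=0$ gives
$b=0$.
\end{proof}

Since $\Phi$ respects the actions on the $M_x$, it respects $\Gamma_x$ and
$\Ind_x$, in each of the descriptions (\ref{induced}) and
(\ref{descriptions}). Theorem (\ref{MainResult}) therefore gives the
following.

\begin{corollary}
Let $\G$ be an ample groupoid, let $K$ be a commutative ring with identity,
and let $R\subseteq\G^{(0)}$ meet every orbit. For every ideal $J$ of
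$A_K(\G)$, each $\Gamma_x(J)$ is an admissible ideal of $KG_x$, and
\[
J=\bigcap_{x\in R}\Ind_x(\Gamma_x(J)).
\]
\end{corollary}

\begin{thebibliography}{99}

\bibitem{EH}
EFFROS, E.~G.; HAHN, F.
Locally compact transformation groups and C*-algebras.
\emph{Bull. Amer. Math. Soc.}, v. 73, p. 222--226, 1967.

\bibitem{Sau}
SAUVAGEOT, J.-L.
Id\'eaux primitifs induits dans les produits crois\'es.
\emph{J. Funct. Anal.}, v. 32, p. 381--392, 1979.

\bibitem{GR}
GOOTMAN, E.; ROSENBERG, J.
The structure of crossed product C*-algebras: a proof of the generalized
Effros-Hahn conjecture.
\emph{Invent. Math.}, v. 52, p. 283--298, 1979.

\bibitem{Ren}
RENAULT, J.
The ideal structure of groupoid crossed product C*-algebras (with an appendix
by G. Skandalis).
\emph{J. Operator Theory}, v. 25, p. 3--36, 1991.

\bibitem{IW}
IONESCU, M.; WILLIAMS, D.
The generalized Effros-Hahn conjecture for groupoids.
\emph{Indiana Univ. Math. J.}, v. 58, p. 2489--2508, 2009.

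\bibitem{DE}
DOKUCHAEV, M.; EXEL, R.
The ideal structure of algebraic partial crossed products.
\emph{Proc. London Math. Soc.}, v. 115, p. 91--134, 2017.

\bibitem{Dem}
DEMENEGHI, P.
The ideal structure of Steinberg algebras.
arXiv:1710.09723, 2017.

\bibitem{St10}
STEINBERG, B.
A groupoid approach to discrete inverse semigroup algebras.
\emph{Adv. Math.}, v. 223, p. 689--727, 2010.

\bibitem{CFST}
CLARK, L.~O.; FARTHING, C.; SIMS, A.; TOMFORDE, M.
A groupoid generalisation of Leavitt path algebras.
\emph{Semigroup Forum}, v. 89, p. 501--517, 2014.

\bibitem{St21}
STEINBERG, B.
Ideals of \'etale groupoid algebras and Exel's Effros-Hahn conjecture.
\emph{J. Noncommut. Geom.}, v. 15, p. 829--839, 2021.
Numbering as in arXiv:1810.10580.

\bibitem{St14}
STEINBERG, B.
Modules over \'etale groupoid algebras as sheaves.
\emph{J. Aust. Math. Soc.}, v. 97, p. 418--429, 2014.

\bibitem{CGS}
DE CASTRO, G.~G.; GON\c{C}ALVES, D.; STEINBERG, B.
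Ideals of \'etale groupoid algebras with coefficients in a sheaf with
applications to topological dynamics.
arXiv:2404.15139, 2024.

\bibitem{DEP}
DOKUCHAEV, M.; EXEL, R.; PINEDO, H.
Twisted Steinberg algebras, regular inclusions and induction.

\bibitem{Pie}
PIERCE, R.~S.
\emph{Modules over commutative regular rings}.
Mem. Amer. Math. Soc., n. 70, 1967.

\bibitem{Ex}
EXEL, R.
Inverse semigroups and combinatorial C*-algebras.
\emph{Bull. Braz. Math. Soc.}, v. 39, p. 191--313, 2008.

\bibitem{BG}
BEUTER, V.; GON\c{C}ALVES, D.
The interplay between Steinberg algebras and skew rings.
\emph{J. Algebra}, v. 497, p. 337--362, 2018.

\end{thebibliography}

\end{document}
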